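\documentclass[12pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\PX}{\mathbb{P}_X}
\newcommand{\EX}{\mathbb{E}_X}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dimF}{\dim_{\mathbb{F}_2}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\sqc}[1]{#1^\times/(#1^\times)^2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large Selmer ranks of twists with partial two-torsion]{Large 2-Selmer ranks of quadratic twists of elliptic curves with partial two-torsion: a short proof}
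\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klagsbrun and Lemke Oliver showed that if an elliptic curve over a number field has exactly one rational point of order two and acquires no cyclic 4-isogeny over its two-division field, then, for every $r$, at least half of its quadratic twists have 2-Selmer rank $r$ or more. We give a short proof that uses neither global duality nor the method of moments. Selmer classes are found by comparing the numbers of unknowns and equations in a linear system, and the distribution of the difference is read off from one Dirichlet convolution.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Selmer Ranks in Twist Families}

The \textbf{2-Selmer rank} of an elliptic curve $E$ over a number field $K$ is the integer
\[
d_2(E/K)=\dimF\Sel_2(E/K)-\dimF E(K)[2],
\]
where $\Sel_2(E/K)$ is the 2-Selmer group, recalled in Section \ref{bg}.

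For many curves, this integer has a limiting distribution under quadratic twist. Heath-Brown \cite{HB} found the distribution for $y^2=x^3-x$ in 1994. Swinnerton-Dyer \cite{SD} and Kane \cite{Kane} treated the curves over $\Q$ with full rational two-torsion and no rational cyclic 4-isogeny. Klagsbrun, Mazur, and Rubin \cite{KMR}, ordering the twists differently, treated the curves over number fields for which $K(E[2])/K$ has Galois group $S_3$.

Klagsbrun and Lemke Oliver \cite{KLO} showed that curves with one rational point of order two behave differently. For nonzero $d\in\OK$, write $\chi_d$ for the character of $K(\sqrt d)/K$, and write $E^\chi$ for the twist of $E$ by $d$ when $\chi=\chi_d$. We use $\PX$ and $\EX$ for proportions and averages over the finite set
\[
C(K,X)=\{\chi_d : d\in\OK,\ 0<|\N_{K/\Q}d|<X\}.
\]
Our purpose is to give a short proof of their main theorem.

\begin{theorem}[Klagsbrun--Lemke Oliver]\label{mainthm}
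Suppose that $E(K)[2]\simeq\Z/2\Z$ and that no cyclic 4-isogeny of $E$ is defined over $K(E[2])$. Then, for every $r$,
\[
\liminf_{X\to\infty}\PX\big(d_2(E^\chi/K)\ge r\big)\ge\frac12 .
\]
\end{theorem}

The original proof passes through a limit law for the Tamagawa ratio $\T(E^\chi/E^{\prime\chi})$, defined in Section \ref{bg}. Ours does not, but it recovers that law in a few additional lines. Let $G$ denote the standard normal distribution function.

\begin{theorem}[Klagsbrun--Lemke Oliver]\label{Tconverge}
For $E$ as in Theorem \ref{mainthm} and every real $z$,
\[
\lim_{X\to\infty}\PX\Big(\ord_2\T(E^\chi/E^{\prime\chi})\le z\sqrt{\tfrac12\log\log X}\Big)=G(z).
\]
\end{theorem}

Both results rest on a theorem of Erd\H{o}s--Kac type. For $\chi=\chi_d$, let $D_\chi$ be the product of the primes at which $d$ has odd valuation. Given a function $f$ on the primes of $K$, put
\[
f(\chi)=\sum_{\p\mid D_\chi}f(\p),\qquad
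\mu_f(X)=\sum_{\N\p<X}\frac{f(\p)}{\N\p},\qquad
\sigma_f(X)=\bigg(\sum_{\N\p<X}\frac{f(\p)^2}{\N\p}\bigg)^{1/2}.
\]
The auxiliary theorem of this type in \cite{KLO} is stated for $0\le f(\p)\le1$. We prove instead the version that the application calls for.

\begin{theorem}\label{EKthm}
If $f(\p)\in\{-1,0,1\}$ for all $\p$ and $\sigma_f(X)\to\infty$, then for every real $z$,
\[
\lim_{X\to\infty}\PX\big(f(\chi)-\mu_f(X)\le z\,\sigma_f(X)\big)=G(z).
\]
\end{theorem}

Over $\Q$, Theorem \ref{mainthm} goes back to Xiong \cite{X} and Klagsbrun \cite{K}. The proof in \cite{KLO} combines Cassels' duality formula with an exact determination of local conditions, a count of squarefree ideals with prescribed divisibility, estimates for all moments of $f(\chi)$, and the prime ideal theorem. Later limit laws for Tamagawa ratios in other families \cite{KLO2}, \cite{CV} also proceed by duality and moments.

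We avoid these steps through two observations. First, a lower bound for a Selmer group needs no duality. The twisting primes that split in one quadratic field supply unknowns, those that split in another supply linear equations, and we only have to subtract. Second, if the error term in the classical count of ideals is weakened to $O(x^{1-\eta})$ with $\eta$ small, then it holds for all $x>0$ and can be summed over all moduli at once. A single convolution then both detects squarefree ideals and evaluates the characteristic function of a truncation of $f(\chi)$, with Euler products for the main term and the error term alike.

\begin{remark}
The reduction to an additive function, the function $g$ that we use, and the statement of Proposition \ref{variance} come from \cite{K} and \cite{KLO}. Over $\Q$, Kane and Klagsbrun \cite{KK} give the local conditions explicitly and describe the Selmer group by a matrix whose rows and columns are essentially our unknowns and equations. The analytic devices are classical. Truncation is due to Erd\H{o}s and Kac \cite{EK}, and characteristic functions were used, together with complex analysis, by R\'enyi and Tur\'an \cite{RT}. Proposition \ref{meanvalue} combines Wintner's convolution method with Rankin's trick, a familiar tool in work on the Kubilius model (see \cite{Gor}). Our contribution is to show that these elementary devices suffice over every number field.
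\end{remark}

\subsection{Layout}
Section \ref{bg} recalls descent by 2-isogeny, and Section \ref{twistplace} bounds the Selmer rank from below by an additive function. Theorem \ref{EKthm} is proved in Section \ref{pfEK}, and Theorems \ref{mainthm} and \ref{Tconverge} are deduced in Section \ref{pfmain}. Beyond basic facts on number fields and elliptic curves, the proof of Theorem \ref{mainthm} quotes only Weber's count of ideals, Mertens' estimate, and L\'evy's continuity theorem.

\section{Selmer Groups}\label{bg}

For an isogeny $\psi$ on $E$ defined over $K$, the \textbf{Selmer group} $\Sel_\psi(E/K)$ consists of the classes in $H^1(K,E[\psi])$ that become trivial in $H^1(K_v,E)$ at every place $v$. Multiplication by $2$ gives $\Sel_2(E/K)$.

A curve $E$ with a rational point of order two comes with a 2-isogeny $\phi:E\to E'$, and we may choose models
\[
E:y^2=x(x^2+ax+b),\qquad E':y^2=x(x^2-2ax+b'),\qquad b'=a^2-4b,
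\]
with $a,b\in\OK$ and $bb'\ne0$. Here $E[\phi]$ is generated by $(0,0)\in E$, and $\phi(E[2])$ by $(0,0)\in E'$. Twisting by $\chi=\chi_d$ replaces $(a,b,b')$ by $(ad,bd^2,b'd^2)$.

We use the textbook description of descent by $\phi$ \cite[X.3.7 and X.4.9]{Sil}. Identify $H^1(K_v,E^\chi[\phi])$ with $\sqc{K_v}$, and likewise over $K$. The connecting homomorphism $E^{\prime\chi}(K_v)\to\sqc{K_v}$ is given by
\begin{equation}\label{kummer}
(x,y)\mapsto x\quad(x\neq0),\qquad (0,0)\mapsto b'.
\end{equation}
Its image $L_v$ is the group of classes $u$ for which the smooth projective model of the genus one curve
\begin{equation}\label{quartic}
uw^2=u^2-2adus^2+b'd^2s^4
\end{equation}
has a $K_v$-point, and
\[
\Sel_\phi(E^\chi/K)=\{u\in\sqc{K}: u\in L_v\text{ for all }v\}.
\]
The following comparison is standard.

\begin{lemma}\label{compare}
If $E(K)[2]\simeq\Z/2\Z$, then $d_2(E^\chi/K)\ge\dimF\Sel_\phi(E^\chi/K)-2$.
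\end{lemma}

\begin{proof}
By definition, the map $H^1(K,E^\chi[\phi])\to H^1(K,E^\chi[2])$ carries $\Sel_\phi$ into $\Sel_2$. Its kernel is a quotient of $E^\chi[2]/E^\chi[\phi]$, and so has dimension at most $1$. Finally, $\dimF E^\chi(K)[2]=1$.
\end{proof}

With $\hat\phi$ denoting the dual isogeny, the \textbf{Tamagawa ratio} in Theorem \ref{Tconverge} is
\[
\T(E^\chi/E^{\prime\chi})=|\Sel_\phi(E^\chi/K)|\,/\,|\Sel_{\hat\phi}(E^{\prime\chi}/K)|.
\]

\section{Counting Conditions at Twisted Places}\label{twistplace}

Let $S$ be the set of places dividing $2bb'\infty$. For a character $\chi=\chi_d$, put
\[
P=\Big\{\p\notin S:\p\mid D_\chi,\ \leg{b}{\p}=1\Big\},\qquad
P'=\Big\{\p\notin S:\p\mid D_\chi,\ \leg{b'}{\p}=1\Big\}.
\]
Then $|P|-|P'|=g(\chi)$, where $g(\p)=0$ for $\p\in S$ and
\[
g(\p)=\frac12\left(\leg{b}{\p}-\leg{b'}{\p}\right)\in\{-1,0,1\}\qquad\text{for }\p\notin S.
\]
For $\p\notin S$, the classes of units form a subgroup $U_\p\subset\sqc{K_\p}$ of order $2$.

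\begin{lemma}\label{localconds}
Let $\p\notin S$.
\begin{enumerate}[(i)]
\item If $\p\in P$, then $L_\p$ contains a class of odd valuation.
\item If $\p\notin P'$, then $L_\p$ contains $U_\p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sqrt b\in K_\p$, so $(d(a+2\sqrt b),0)\in E^{\prime\chi}(K_\p)$. The elements $a\pm2\sqrt b$ are integral with product $b'$, and hence are units. As $d$ has odd valuation, so does the image of this point under \eqref{kummer}.

(ii) If $b'$ is a non-square modulo $\p$, then it generates $U_\p$, and it lies in $L_\p$ by \eqref{kummer}. Otherwise $\p\nmid D_\chi$, and after multiplying $d$ by a square we may suppose that $d$ is a unit at $\p$. For any unit $u$, the quartic in \eqref{quartic} then has unit leading coefficient and unit discriminant. The curve therefore reduces to a smooth curve of genus one over a finite field. That curve has a point by Hasse's bound, and the point lifts by Hensel's lemma.
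\end{proof}

\begin{proposition}\label{lowerbound}
There is a constant $c$, independent of $\chi$, such that
\[
\dimF\Sel_\phi(E^\chi/K)\ge g(\chi)-c.
\]
\end{proposition}

\begin{proof}
Let $V\subset\sqc{K}$ be the space of classes with even valuation at every prime outside $P$. Taking valuations modulo $2$ maps $V$ onto the kernel of the natural map $\mathbb{F}_2^P\to\Cl(K)/\Cl(K)^2$, so
\[
\dimF V\ge|P|-\dimF\Cl(K)/\Cl(K)^2.
\]
Let $\p\notin S$. By Lemma \ref{localconds}(i), the image of $V$ in $\sqc{K_\p}$ lies in $U_\p L_\p$. Requiring $u\in L_\p$ therefore imposes at most one linear equation on $u\in V$, and by Lemma \ref{localconds}(ii) it imposes none unless $\p\in P'$. A place $v\in S$ imposes at most $\dimF\sqc{K_v}$ equations. The solutions lie in $\Sel_\phi(E^\chi/K)$ and form a space of dimension at least $|P|-|P'|-c$, where
\[
c=\dimF\Cl(K)/\Cl(K)^2+\sum_{v\in S}\dimF\sqc{K_v}.\qedhere
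\]
\end{proof}

\section{The Erd\H{o}s--Kac Theorem Without Moments}\label{pfEK}

In this section, ideals are nonzero and integral, and $n=[K:\Q]$. Weber's theorem \cite[Theorem 39]{Mar} states that each ideal class $A$ contains $\kappa x+O(x^{1-1/n})$ ideals of norm less than $x$, for $x\ge1$, where $\kappa>0$ depends only on $K$. It follows that
\begin{equation}\label{weber}
|\{\fa\in A:\N\fa<x\}|=\kappa x+O(x^{1-\eta})\qquad\text{uniformly for }x>0,\ 0\le\eta\le1/n,
\end{equation}
since for $x<1$ the left side is zero and $x\le x^{1-\eta}$. We also use Mertens' estimate
\begin{equation}\label{mertens}
\sum_{\N\p<x}\frac1{\N\p}=\log\log x+O(1)\qquad(x\ge2),
\end{equation}
which holds in every number field and is an elementary consequence of ideal counting \cite[Theorem 1]{GL}.

We pass from characters to ideals in the same way as \cite{KLO}. For $\chi=\chi_d$, write $(d)=D_\chi\fc^2$. The other integral representatives of $\chi$ have the form $\gamma^2d$, and they replace $\fc$ by an arbitrary ideal $\gamma\fc$ of the same class $B$. Hence $\chi\in C(K,X)$ if and only if $\N D_\chi<X/m_B^2$, where $m_B$ is the least norm of an ideal in $B$. Conversely, a class $B$ and a squarefree ideal in $B^{-2}$ determine $d$ up to units and squares, and so arise from exactly $\nu=|\sqc{\OK}|$ characters. Thus, for any function $F$ supported on squarefree ideals,
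\begin{equation}\label{param}
\sum_{\chi\in C(K,X)}F(D_\chi)=\nu\sum_{B\in\Cl(K)}\ \sum_{\substack{\fa\in B^{-2}\\ \N\fa<X/m_B^2}}F(\fa).
\end{equation}

\begin{proposition}\label{meanvalue}
Let $X\ge2$. Then $|C(K,X)|\gg X$. Moreover, if $0<\eta\le1/(3n)$ and the $z_\p$ are complex numbers of modulus $1$, all but finitely many equal to $1$, then
\[
\EX\prod_{\p\mid D_\chi}z_\p=\prod_\p\left(1+\frac{z_\p-1}{\N\p+1}\right)
+O\bigg(X^{-\eta}\exp\sum_\p\frac{|z_\p-1|}{\N\p^{1-\eta}}\bigg).
\]
The implied constants depend only on $K$.
\end{proposition}

\begin{proof}
Call the product on the right $M$ and the exponential $R$, so that $|M|\le1\le R$. Let $F(\fa)=\prod_{\p\mid\fa}z_\p$ for squarefree $\fa$, and $F(\fa)=0$ otherwise. Then $F(\fa)=\sum_{\fm\mid\fa}h(\fm)$, where $h$ is the multiplicative function with
\[
h(\p)=z_\p-1,\qquad h(\p^2)=-z_\p,\qquad h(\p^k)=0\quad(k\ge3).
\]
Since $2-2\eta\ge4/3$, we have
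\[
\sum_\fm\frac{|h(\fm)|}{\N\fm^{1-\eta}}=\prod_\p\left(1+\frac{|z_\p-1|}{\N\p^{1-\eta}}+\frac1{\N\p^{2-2\eta}}\right)\ll R,
\]
while
\[
\sum_\fm\frac{h(\fm)}{\N\fm}=\prod_\p\left(1-\frac1{\N\p}\right)\left(1+\frac{z_\p}{\N\p}\right)=\frac{M}{\zeta_K(2)}.
\]
The multiples of $\fm$ in a class $A$ correspond to the ideals in the class $A[\fm]^{-1}$. Applying \eqref{weber} for every $\fm$, however large its norm, we get
\[
\sum_{\substack{\fa\in A\\ \N\fa<x}}F(\fa)
=\sum_\fm h(\fm)\left(\frac{\kappa x}{\N\fm}+O\Big(\frac{x^{1-\eta}}{\N\fm^{1-\eta}}\Big)\right)
=\frac{\kappa}{\zeta_K(2)}\,xM+O(x^{1-\eta}R).
\]
By \eqref{param}, there is therefore a constant $c_K>0$, depending only on $K$, with
\[
\sum_{\chi\in C(K,X)}F(D_\chi)=c_KXM+O(X^{1-\eta}R).
\]
Taking every $z_\p=1$ gives $|C(K,X)|=c_KX+O(X^{1-\eta})$. As $C(K,X)$ contains $\chi_1$, the choice $\eta=1/(3n)$ proves the first claim. In general, the sum above equals $|C(K,X)|M+O(X^{1-\eta}R)$, and we divide by $|C(K,X)|$.
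\end{proof}

\begin{proof}[Proof of Theorem \ref{EKthm}]
Write $\mu=\mu_f(X)$ and $\sigma=\sigma_f(X)$. Fix a real number $t$ and set $\theta=t/\sigma$. By L\'evy's continuity theorem \cite[Theorem 26.3]{Bil}, pointwise convergence of characteristic functions to $e^{-t^2/2}$ implies convergence in distribution to $G$. So it is enough to show that
\begin{equation}\label{goal}
\EX\, e^{i\theta f(\chi)}=e^{i\theta\mu-t^2/2}+o(1)\qquad(X\to\infty).
\end{equation}
Put
\[
y=X^{1/\sigma^2},\qquad \eta=\frac1{\log y}=\frac{\sigma^2}{\log X}.
\]
By \eqref{mertens}, we have $\sigma^2\le\log\log X+O(1)$, so $\eta\to0$ and $y\to\infty$. By \eqref{mertens} again,
\begin{equation}\label{tail}
\sum_{y\le\N\p<X}\frac1{\N\p}=2\log\sigma+O(1)=o(\sigma).
\end{equation}

Let $z_\p=e^{i\theta f(\p)}$ for $\N\p<y$, and $z_\p=1$ otherwise. There are $O(X/\N\p)$ multiples of $\p$ of norm less than $X$, so \eqref{param} and the bound $|C(K,X)|\gg X$ give $\PX(\p\mid D_\chi)\ll1/\N\p$. Hence, by \eqref{tail},
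\[
\EX\Big|e^{i\theta f(\chi)}-\prod_{\p\mid D_\chi}z_\p\Big|\le|\theta|\sum_{y\le\N\p<X}\PX(\p\mid D_\chi)=o(1).
\]

Now apply Proposition \ref{meanvalue}. For $\N\p<y$, we have $\N\p^\eta\le e$ and $|z_\p-1|\le|\theta f(\p)|=|\theta|f(\p)^2$. Since $X^{-\eta}=e^{-\sigma^2}$, the error term is
\[
O\big(\exp(-\sigma^2+e|t|\sigma)\big)=o(1).
\]
For the same primes, $z_\p-1=if(\p)\sin\theta+f(\p)^2(\cos\theta-1)$. The main term is therefore the exponential of
\[
\sum_{\N\p<y}\left(\frac{z_\p-1}{\N\p}+O\Big(\frac{|\theta|}{\N\p^2}\Big)\right)
=i\mu_f(y)\sin\theta+\sigma_f(y)^2(\cos\theta-1)+o(1).
\]
By \eqref{tail}, $\mu_f(y)=\mu+o(\sigma)$ and $\sigma_f(y)^2=\sigma^2+o(\sigma)$. As $|\mu|\le\sigma^2$, expanding the sine and cosine turns the right side into $i\theta\mu-t^2/2+o(1)$, which gives \eqref{goal}.
\end{proof}

\section{Proof of Main Theorems}\label{pfmain}

From now on, $E$ satisfies the hypotheses of Theorem \ref{mainthm}. It remains to find the mean and variance attached to the function $g$ of Section \ref{twistplace}.

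\begin{proposition}\label{variance}
We have $\mu_g(X)=O(1)$ and $\sigma_g(X)^2=\frac12\log\log X+O(1)$.
\end{proposition}

\begin{proof}
We first check that none of $b$, $b'$, $bb'$ is a square in $K$. For $b'$, this holds because $K(\sqrt{b'})=K(E[2])\ne K$. If $b$ or $bb'$ were a square, then $Q=(a+2\sqrt b,0)$ would be a point of order two on $E'$, defined over $K(E[2])$ and lying outside $\phi(E[2])$. The group $\phi^{-1}(\langle Q\rangle)$ would have order $4$ and differ from $E[2]$. It would thus be the kernel of a cyclic 4-isogeny over $K(E[2])$, contrary to hypothesis.

Let $\beta\in\{b,b',bb'\}$. Above a prime $\p\notin S$, the quadratic extension $K(\sqrt\beta)$ has two primes of norm $\N\p$ if $\beta$ is a square modulo $\p$, and one prime of norm $\N\p^2$ otherwise. Subtracting \eqref{mertens} for $K$ from \eqref{mertens} for $K(\sqrt\beta)$ therefore gives
\[
\sum_{\N\p<X,\ \p\notin S}\leg{\beta}{\p}\frac1{\N\p}=O(1).
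\]
The cases $\beta=b$ and $\beta=b'$ give the first claim. The second follows from the case $\beta=bb'$ and \eqref{mertens}, since $g(\p)^2=\frac12\big(1-\big(\frac{bb'}{\p}\big)\big)$ for $\p\notin S$.
\end{proof}

Theorem \ref{EKthm} and the continuity of $G$ now show that, for every real $z$,
\begin{equation}\label{glimit}
\lim_{X\to\infty}\PX\Big(g(\chi)\le z\sqrt{\tfrac12\log\log X}\Big)=G(z).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Lemma \ref{compare} and Proposition \ref{lowerbound} give $d_2(E^\chi/K)\ge g(\chi)-c-2$. Fix $z>0$. For large $X$ we have $z\sqrt{\frac12\log\log X}\ge r+c+2$, so by \eqref{glimit},
\[
\liminf_{X\to\infty}\PX\big(d_2(E^\chi/K)\ge r\big)\ge1-G(z).
\]
The right side tends to $1/2$ as $z\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tconverge}]
Here, and only here, we use Cassels' formula \cite[Theorem 1.1, (1.22), (3.4)]{Cas}. It holds for every 2-isogeny of elliptic curves over $K$, and in our notation it reads
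\[
\ord_2\T(E^\chi/E^{\prime\chi})=\sum_v(\dimF L_v-1).
\]
By Lemma \ref{localconds}, $\dimF L_\p-1\ge\mathbf 1_{\p\in P}-\mathbf 1_{\p\in P'}$ for $\p\notin S$, and so
\[
\ord_2\T(E^\chi/E^{\prime\chi})\ge g(\chi)-|S|.
\]
The same argument applies to $\hat\phi$, with $(a,b,b')$ replaced by $(-2a,b',16b)$. This change preserves $S$, interchanges $P$ and $P'$, and inverts the Tamagawa ratio. Hence $|\ord_2\T(E^\chi/E^{\prime\chi})-g(\chi)|\le|S|$, and \eqref{glimit} completes the proof.
\end{proof}

\end{document}
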